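\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\vac}{vac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\title{Strong finite generation of conformal nets\\ whose infrared limits have stress tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henriques and Tener proved that a conformal net has only finitely many independent fields in each conformal weight. We ask whether finitely many fields strongly generate all the others. We prove that they do, with no assumption of rationality, whenever the iterated infrared limits of the net keep a stress tensor. The proof uses the Henriques--Tener disc operators to produce ground states, and then proves a Hilbert basis theorem for vertex operator algebras that degenerate to free bosons tensored with a $C_2$-cofinite algebra. The case of an infrared limit without a stress tensor is left open.
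\end{abstract}

\tableofcontents

\section{Introduction}

Conformal nets and simple unitary vertex operator algebras (VOAs) are now known to describe the same objects \cite{CKLW,HT,HTint,SL}. One step in this correspondence is a finiteness theorem: the $L_0$-eigenspaces of a conformal net are finite-dimensional \cite[Thm.~B]{HT}.

Much of the algebraic theory of VOAs needs more than this. It assumes \emph{strong finite generation}, meaning that every field is a linear combination of normally ordered products of derivatives of finitely many fields. For rational unitary VOAs this property follows from \cite{DRXZ}. For irrational ones it has been verified in particular families and shown to survive particular constructions. The aim of this article is to derive it from the axioms, as far as we can.

\subsubsection*{Statement of main results}

\begin{defn}\label{def:deg}
A \emph{degeneration} of a VOA $V$ is a filtration $V=\cG^0\supset\cG^1\supset\cdots$ with $\one\notin\cG^1$, $\bigcap_n\cG^n=0$ and
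\[
(\cG^i)_{(m)}\cG^j\subset\cG^{i+j-m-1}.
\]
Then $A=\gr V$ is a graded vertex algebra. A \emph{stress tensor} for $A$ is a vector $e\in A_2$ such that $e_{(0)}$ is the translation operator and $e_{(1)}$ is the grading operator.
\end{defn}

A \emph{ground state} of a unitary VOA is a translation invariant, clustering, positive energy state on the line, given algebraically in Definition~\ref{def:ground}. Filtering fields by the decay of their correlations in a ground state $p$ gives a degeneration. We call the graded algebra $A_p$ the \emph{infrared limit} at $p$. For example, the infrared limit of a Virasoro algebra with $c\ge1$ at nonzero energy density is a free boson. We write $M_r$ for the Heisenberg VOA of rank $r$.

\begin{thmalpha}\label{thmA}
Let $V$ be a simple unitary VOA with conformal vector $\omega$, for instance the VOA of a conformal net.
\begin{enumerate}
\item[(i)] If $V$ is not $C_2$-cofinite, it has a ground state $p$ with $p(\omega)\neq0$. For every such $p$, the infrared limit $A_p$ has finite-dimensional weight spaces. If $A_p$ has a stress tensor, then $A_p\cong M_1\otimes V'$ for a simple unitary VOA $V'$.
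\item[(ii)] The passage from $V$ to $V'$ can be iterated only a bounded number of times.
\item[(iii)] If some such iteration reaches a $C_2$-cofinite VOA, then $V$ is strongly finitely generated.
\end{enumerate}
Consequently, $V$ is strongly finitely generated unless every iteration ends at an infrared limit with no stress tensor.
\end{thmalpha}

The theorem makes no assumption on the representations of $V$, and it does not assume that $V$ is finitely generated in the weak sense. Part (iii) is a case of an algebraic result that does not involve unitarity. We call a VOA \emph{self-dual} if it is simple, of CFT type, and satisfies $L_1V_1=0$. The trivial VOA $\C$ is allowed.

\begin{thmalpha}\label{thmB}
Let $V=V^0,V^1,\dots,V^k$ be self-dual VOAs. Suppose that each $V^{i}$ with $i<k$ has a degeneration whose graded algebra is $M_{r_i}\otimes V^{i+1}$, and that $V^k$ is $C_2$-cofinite. Then $V$ is strongly finitely generated.
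\end{thmalpha}

Theorem~\ref{thmB} does not follow by lifting generators. The filtrations are decreasing, so lifted generators only generate a completion of $V$, and this does not bound the weights of the generators of $V$. We show instead that a new strong generator gives a vector which solves one system of differential equations and fails to solve a larger one. The Noetherian property of the Weyl algebra allows this to happen only finitely often.

\subsubsection*{What remains open}

We would like to know that every conformal net is strongly finitely generated, and we do not prove this. The hypothesis on stress tensors is a real restriction. For example, in the $O(2)$-invariants of two free bosons, giving one boson an expectation value turns the other into a Goldstone field. That field survives in the infrared only through its derivative, and the limit has no stress tensor. This particular VOA is strongly finitely generated by a computation of Linshaw \cite{Lin}. Our method breaks down in such cases because Proposition~\ref{prop:split} needs the grading of the limit to be inner.

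\subsubsection*{Connections to earlier work}

Linshaw proved strong finite generation for many invariant subalgebras of free field algebras (see \cite{Lin}), and Riesen proved that the property passes to finite group orbifolds \cite{Rie}. These results start from an algebra that is already strongly finitely generated.

The filtration attached to a point of the associated variety is due to Dong, Gao, Ren and Zhu \cite{DGRZ}. Lemma~\ref{lem:filt} and the orthogonalisation in Proposition~\ref{prop:IR} are their arguments. The idea of splitting the filtration by means of a conformal vector is also theirs. They assume strong finite generation throughout, so we include the proofs that we need.

Dong, Ren, Xu and Zhu \cite{DRXZ} construct functionals from classes of large weight in $V/C_2(V)$, and Section~\ref{sec:ground} starts from the same classes. Our estimates come from the operators of \cite{HT}, and they rely on the feature that incoming discs may touch the outgoing boundary. Ground states of conformal nets on the line were studied by Tanimoto \cite{Tan}. The elimination step in Proposition~\ref{prop:dcc} is a simple case of homological perturbation.

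\section{Background}

\subsection{Vertex operator algebras}

We write $Y(a,z)=\sum_m a_{(m)}z^{-m-1}$ and $\partial=L_{-1}$, and we write $\vac(v)$ for the coefficient of $\one$ in $v$. Let $C_2(V)$ be the span of the vectors $a_{(-2)}b$. The quotient $R_V=V/C_2(V)$ is a commutative algebra under $a_{(-1)}b$.

A self-dual VOA has a nondegenerate invariant bilinear form \cite{Li94}. For $a$ quasi-primary of weight $d$, the adjoint of $a_{(j)}$ is $(-1)^da_{(2d-2-j)}$. The VOA is spanned by derivatives of quasi-primary vectors. Put
\[
S_D=\{w\in V:\ v_{(j)}w=0\text{ for all }v\in V_d,\ 1\le d\le D,\ j\ge 2d-1\}.
\]

\begin{lem}\label{lem:gen}
If $V$ is self-dual and the chain $S_1\supset S_2\supset\cdots$ is eventually constant, then $V$ is strongly finitely generated.
\end{lem}
\begin{proof}
Let $C^h\subset V_h$ be spanned by derivatives and by the products $a_{(-1)}b$ of vectors of positive weight. Suppose that $0\ne w\in V_h$ is orthogonal to $C^h$, where $h\ge2$.

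If $a$ is quasi-primary of weight $1\le d<h$ and $m\geq1$, then $w$ is orthogonal to $a_{(-m)}V$. Hence $a_{(j)}w=0$ for $j\ge2d-1$. This implies the corresponding condition for the derivatives of $a$, so $w\in S_{h-1}$. On the other hand $w$ is quasi-primary, so some quasi-primary $v\in V_h$ pairs nontrivially with it. Then $v_{(2h-1)}w\neq0$, so $w\notin S_h$.

It follows that $C^h=V_h$ for all large $h$. This is equivalent to strong finite generation \cite{Li05}.
\end{proof}

\begin{lem}\label{lem:lisse}
Let $W$ be self-dual and $C_2$-cofinite, and let $B$ be a finite set of quasi-primary strong generators. For every $N$, the common kernel of the operators $b_{(j)}$ with $b\in B$ and $j\ge N$ is finite-dimensional.
\end{lem}
\begin{proof}
Taking adjoints, it suffices to show that for every $n$ the spaces $b_{(-m)}W$, with $b\in B$ and $m>n$, span a subspace of finite codimension. The graded algebra of Li's filtration is a commutative differential algebra generated by its subalgebra $R_W$ \cite{Li05}. The image of each $b$ is nilpotent, and so are its derivatives. The quotient by all $\partial^kb$ with $k\ge n$ is therefore finite-dimensional. Since the filtration is finite in each weight, the claim follows.
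\end{proof}

Now let $V$ be simple and unitary, with PCT operator $\theta$. Put $a^\dagger=(-1)^{L_0}\theta a$, so that
\[
(a_{(m)}b)^\dagger=(-1)^{m+1}a^\dagger_{(m)}b^\dagger.
\]
Let $R$ be the operator implementing the change of coordinate $x\mapsto e^x-1$, and set $X(a,x)=Y(e^{xL_0}Ra,e^x)$. The operator $R$ preserves each $V_{\le d}$, and $R\omega=\omega-c/24$. As identities of rational matrix coefficients,
\begin{equation}\label{eq:X}
X(a,x)X(b,y)=X(Y(a,x-y)b,y),\qquad X(a,x)^*=X(a^\dagger,-\bar x).
\end{equation}
The first identity is Zhu's \cite{Zhu}. The second is invariance of the inner product when $a$ is primary or equal to $\omega$, and it follows in general from the first.

\subsection{Disc operators}

Every simple unitary VOA is strongly local \cite[Thm.~1.1]{SL}, so it generates a conformal net. The VOA associated with that net is $V$ again \cite{CKLW,HTint}. We may therefore use the following results of \cite{HT}. Each disc $D$ has a Hilbert space $H_0(D)$ with a vacuum vector $\Omega_D$, and $H_0(\D)$ is the completion of $V$.

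\begin{enumerate}
\item[(D1)] \cite[Thm.~A]{HT} A holomorphic embedding $\mathfrak d:D_1\sqcup\dots\sqcup D_n\to D$, whose image may meet $\partial D$, gives a bounded operator $Y_{\mathfrak d}:\bigotimes_j H_0(D_j)\to H_0(D)$. These operators respect composition, and biholomorphic maps act by unitaries.
\item[(D2)] \cite[Cor.~A.1]{HT} The operator $Y_{\mathfrak d}$ sends point insertions to their pushforwards under $\mathfrak d$. Point insertions in $\D$ are given by products of vertex operators.
\item[(D3)] \cite[Prop.~3.11]{HT} If the cobordisms $D\setminus\bigcup_j\mathfrak d(\mathring D_j)$ of two embeddings are isomorphic, then the two operators agree up to a nonzero scalar and the unitaries implementing the boundary diffeomorphisms.
\end{enumerate}

\section{The growth of the number of states}

We need a quantitative form of the trace class condition. It follows from (D3), applied to a self-similar configuration.

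\begin{prop}\label{prop:growth}
For a simple unitary VOA there is a constant $C$ such that $\tr e^{-\beta L_0}\le e^{C/\beta}$ for $0<\beta\le1$. In particular, $\log\dim V_{\le n}=O(\sqrt n)$.
\end{prop}
\begin{proof}
For disjoint discs $D_1,D_2$ in the Riemann sphere, choose a round disc $D$ containing both and put $\Lambda_{D_1,D_2}=\langle Y_{\mathfrak d}(\,\cdot\,),\Omega_D\rangle$. On point insertions this is the vacuum correlation function, so it does not depend on $D$.

We claim that, up to a scalar and implementing unitaries, it depends only on the complementary annulus. Let $\phi$ be a conformal map onto another such annulus. Choose a round disc $E$ in the first annulus and a round disc $E'\subset\phi(E)$. By (D3), it suffices to show that the operator of the parametrised annulus $\phi(E)\setminus\mathring E'$ sends the vacuum covector to a multiple of the vacuum covector. This holds because the dagger of that annulus is univalent \cite[\S2.1]{HT}.

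Suppose that the complementary annulus is conformal to $\{t\le|z|\le1\}$. Passing to round discs, the bilinear form $\Lambda_{D_1,D_2}$ is a multiple of the form of $t^{L_0}$, up to unitaries, as in the proof of \cite[Thm.~4.1]{HT}. Its Hilbert--Schmidt and operator norms therefore satisfy
\begin{equation}\label{eq:ratio}
\|\Lambda_{D_1,D_2}\|_{\rm HS}^2/\|\Lambda_{D_1,D_2}\|_{\rm op}^2=\tr t^{2L_0}.
\end{equation}

Choose a smooth disc
\[
D_1=\{re^{i\theta}:|\theta|\le\pi/4,\ r_1(\theta)\le r\le r_2(\theta)\}
\]
with $0<r_1\le1$ and $r_2\ge8$, and put $D_2=-D_1$. Let $D_3\supset D_1\cup D_2$ be a smooth disc which is star-shaped about $0$ and agrees with $D_1\cup D_2$ in $|z|\ge2$. Let $f$ be a radial diffeomorphism with $f(z)=z/2$ for $|z|\le2$ and $f(z)=z$ for $|z|\ge8$. Put $D_j^k=f^k(D_j)$. As $k$ increases, $D_1^k$ and $D_2^k$ grow while $D_3^k$ shrinks.

The cobordisms of the embeddings
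\[
D_1^k\sqcup D_2^k\subset D_3^k,\qquad D_j^k\subset D_j^{k+1}\quad(j=1,2),\qquad D_3^{k+1}\subset D_3^k
\]
have their interiors in $|z|<2$, where $f$ is holomorphic. So $f$ identifies each of them with the corresponding cobordism for $k+1$. Transport the Hilbert spaces by the unitaries implementing $f^k$. By (D3), the operators of these embeddings become nonzero multiples of fixed bounded operators $Y$, $A_j$ and $B$. By (D1),
\[
Y=\kappa\,BY(A_1\otimes A_2)
\]
for a scalar $\kappa\neq0$.

Let $\Lambda$ be the vacuum correlation functional on $H_0(D_3)$. Then $\Lambda_k=\Lambda B^kY$ is a nonzero multiple of $\Lambda_{D_1^k,D_2^k}$, and $\Lambda_0=\kappa^k\Lambda_k(A_1^k\otimes A_2^k)$. Hence
\[
\|\Lambda_k\|_{\rm HS}\le\|\Lambda\|\|B\|^k\|Y\|,\qquad
\|\Lambda_k\|_{\rm op}\ge\big(|\kappa|\|A_1\|\|A_2\|\big)^{-k}\|\Lambda_0\|_{\rm op}.
\]
By \eqref{eq:ratio}, $\tr t_k^{2L_0}\le e^{O(k)}$, where $t_k$ is the parameter of the $k$th annulus. The quarter circles $|z|=r$, for $2^{-k}\le r\le1$, join the two boundary components of this annulus. Comparing extremal lengths gives $-\log t_k\le\pi^2/(k\log2)$. The proposition follows because the trace is monotone in $\beta$.
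\end{proof}

\section{Ground states and infrared limits}

Throughout this section, $V$ is a simple unitary VOA.

\subsection{Existence of ground states}\label{sec:ground}

\begin{defn}\label{def:ground}
A \emph{ground state} is a character $p$ of $R_V$, viewed as a functional on $V$, such that $p(a^\dagger)=\overline{p(a)}$ and such that the kernel
\[
\big((a,x),(b,y)\big)\longmapsto p\big(Y(a^\dagger,-\bar x-y)b\big)=\sum_{m\ge-1}p(a^\dagger_{(m)}b)(-\bar x-y)^{-m-1}
\]
is positive semidefinite for $a,b\in V$ and $\operatorname{Re}x,\operatorname{Re}y<0$.
\end{defn}

Suppose that $V$ is not $C_2$-cofinite. Then $S=C_2(V)^\perp$ contains unit vectors $w$ of arbitrarily large weight $h$. Fix a sequence of them, and index it by $\ep=h^{-1/2}$.

By taking adjoints we see that $L_2$ preserves $S$, and that $L_1$ and the $L_k$ with $k\ge3$ annihilate $S$. Likewise, if $a\in V_{\le d}$, then the modes of $X(a,x)$ that lower the weight by more than $d$ annihilate $S$. For $a_1,\dots,a_n\in V_{\le d}$, put
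\[
G_\ep(a_1,\dots,a_n;x_1,\dots,x_n)=\big\langle X(\ep^{L_0}a_1,x_1)\cdots X(\ep^{L_0}a_n,x_n)w,\,w\big\rangle .
\]
By locality and the preceding remark, $G_\ep\prod_{i<j}(e^{x_i}-e^{x_j})^{2d}$ is a Laurent polynomial in the $e^{x_j}$. It lies in a finite-dimensional space that depends only on $n$ and $d$.

\begin{lem}\label{lem:est}
For every $d$ there is a constant $C_d$ with the following property. Given distinct $\theta_1,\dots,\theta_n\in\mathbb R/2\pi\mathbb Z$, there are points $x_j(\ep)\to i\theta_j$ such that, for all small $\ep$ and all $a_j\in V_{\le d}$,
\[
|G_\ep(a_1,\dots,a_n;x_1(\ep),\dots,x_n(\ep))|\le\prod_jC_d\|a_j\|.
\]
\end{lem}
\begin{proof}
Regard $\mathfrak h=\{\operatorname{Re}u\ge0\}\cup\{\infty\}$ as a disc. The map
\[
g(u)=u+\frac1{2(u+1)}
\]
embeds $\mathfrak h$ in itself, and its image misses a neighbourhood of $0$. Choose $f(\zeta)=u_0+\rho\zeta$ with $u_0>\rho>0$ so small that $f(\D)$ is disjoint from $g(\mathfrak h)$. Let $K$ be the norm of the operator associated with $(f,g)$.

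Let $m_\ep(u)=(1-\ep u)/(1+\ep u)$. The map $m_\ep gm_\ep^{-1}$ equals $z+O(\ep^2)$ on a complex neighbourhood of each point of $\D$ other than $1$. Precompose it with an automorphism of $\D$ of the form $z+O(\ep^2)$ to obtain a map $\gamma$ with $\gamma(0)=0$. Put
\[
\phi^j=e^{i\theta_j}m_\ep f,\qquad \gamma^j(z)=e^{i\theta_j}\gamma(e^{-i\theta_j}z).
\]
The operator of each pair $(\phi^j,\gamma^j)$ has norm $K$, because we have only composed with automorphisms. By (D1), the embedding of $n+1$ discs given by
\[
\psi_j=\gamma^1\cdots\gamma^{j-1}\phi^j\quad(1\le j\le n),\qquad\Gamma=\gamma^1\cdots\gamma^n
\]
has an operator of norm at most $K^n$.

We have $\Gamma(0)=0$, and for small $\ep$ we have $\Gamma(z)=z+O(n\ep^2)$ near $0$, with an absolute constant. Write the inverse of the corresponding change of coordinate on $V$ as
\[
\Gamma_*^{-1}=\lambda^{L_0}\cdots e^{c_2L_2}e^{c_1L_1}.
\]
Then $\log\lambda$ and $c_2$ are $O(n\ep^2)$, and $\Gamma_*^{-1}w=\lambda^{L_0}e^{c_2L_2}w$. The norm of $L_2$ on $V_{\le h}$ is $O(h)$ by the linear energy bounds for the Virasoro algebra (see \cite{CKLW}). Since $\ep^2h=1$, we get $\|\Gamma_*^{-1}w\|\le e^{C'n}$, with $C'$ independent of $n$ and of the $\theta_j$.

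Apply the operator to $v_1\otimes\dots\otimes v_n\otimes\Gamma_*^{-1}w$, and take the inner product with $w$. By (D2) the result is $G_\ep(a_1,\dots,a_n;x(\ep))$. Here $x_j(\ep)=\log\psi_j(0)$, and $a_j$ is obtained from $v_j$ by the change of coordinate $\ep^{-1}(\log\psi_j-x_j(\ep))$. This coordinate converges to $-2\rho\zeta$. So the maps $v_j\mapsto a_j$ converge on $V_{\le d}$ to the invertible map $(-2\rho)^{L_0}$, and the estimate follows.
\end{proof}

\begin{prop}\label{prop:ground}
If $V$ is not $C_2$-cofinite, then it has a ground state $p$ with $p(\omega)\ne0$.
\end{prop}
\begin{proof}
Finitely many configurations $(\theta_j)$ suffice to determine an element of our finite-dimensional space of numerators. By Lemma~\ref{lem:est}, the numerators of the $G_\ep$ are therefore bounded. Let $G$ be their limit along a free ultrafilter, divided by the denominator. For $n=1$ it is a constant $\ell(a)$. We have $\ell(a^\dagger)=\overline{\ell(a)}$ and $\ell(\omega)=\lim\ep^2(h-c/24)=1$.

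By \eqref{eq:X},
\begin{equation}\label{eq:ope}
G_\ep(a,b,\dots;x,y,\dots)=\sum_m(x-y)^{-m-1}\ep^{m+1}G_\ep(a_{(m)}b,\dots;y,\dots).
\end{equation}
The terms with $m\ge0$ tend to zero. So $G$ has no poles on the diagonals, and its restriction to $x=y$ is $G(a_{(-1)}b,\dots)$. The term with $m=-2$ stays bounded, which forces $\ell(a_{(-2)}b)=0$. Thus $\ell$ is a functional on $R_V$, and
\[
|\ell(a_1\cdots a_n)|=|G(a_1,\dots,a_n;0,\dots,0)|\le\prod_jC_d\|a_j\|.
\]
The bound extends to coinciding points by continuity.

Fix $r\in V$ and $\eta>0$, and consider the Hilbert space vectors
\[
X(\ep^{L_0}a,\ep x)\,X(\ep^{L_0}r,-\eta)\,w,\qquad\operatorname{Re}x<0.
\]
Their Gram kernel is $G_\ep(r^\dagger,a^\dagger,b,r;\eta,-\ep\bar x,\ep y,-\eta)$. Expand it in the two middle points as in \eqref{eq:ope}. The terms with $m\le-2$ contribute $O(\ep)$ in total. Letting $\ep\to0$ and then $\eta\to0$, we find that
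\begin{equation}\label{eq:pos}
\sum_{m\ge-1}\ell\big(r^\dagger r\cdot a^\dagger_{(m)}b\big)(-\bar x-y)^{-m-1}
\end{equation}
is a positive semidefinite kernel in $(a,x)$ and $(b,y)$.

In particular, $\ell$ is a positive functional on the commutative $*$-algebra $R_V$. Its moments $\ell((r^\dagger r)^n)$ grow at most exponentially, so $R_V$ acts by bounded operators in the GNS representation. By \eqref{eq:pos}, the $R_V$-valued kernel of Definition~\ref{def:ground} is positive semidefinite in this representation. Hence every character of the resulting commutative $C^*$-algebra gives a ground state. Since $\ell(\omega)=1$, some character does not vanish on $\omega$.
\end{proof}

\subsection{The infrared limit}

Let $p$ be a ground state. Following \cite[\S3]{DGRZ}, for $r\ge1$ put
\[
E_r=\{a\in V:\ p(a_{(m)}b)=0\text{ for all }b\in V\text{ and }m<r-1\}.
\]
Then $E_1=\ker p$ and $E_r^\dagger=E_r$. Since $p\partial=0$, we also have $\partial E_r\subset E_{r+1}$ and
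\begin{equation}\label{eq:skew}
p(a_{(m)}b)=(-1)^{m+1}p(b_{(m)}a),\qquad p(a_{(m)}\partial b)=m\,p(a_{(m-1)}b).
\end{equation}
For $s\in\frac12\mathbb Z$, let $\cG^s$ be spanned by the words
\[
a^1_{(m_1)}\cdots a^k_{(m_k)}\one,\qquad a^j\in E_{r_j},\qquad\sum_j\big(r_j/2-m_j-1\big)\ge s.
\]
In particular $E_r\subset\cG^{r/2}$. The \emph{infrared limit} is $A=A_p=\gr V$.

\begin{lem}[\cite{DGRZ}]\label{lem:filt}
We have $(\cG^s)_{(m)}\cG^t\subset\cG^{s+t-m-1}$, $\cG^0=V$, $\cG^{1/2}=\ker p$ and $\bigcap_s\cG^s=0$.
\end{lem}
\begin{proof}
The first assertion follows from the iterate formula, by induction on the length of a word. Clearly $\ker p\subset\cG^{1/2}$ and $\cG^0=V$.

For $a^j\in E_{r_j}$, let $F=p(Y(a^1,z_1)\cdots Y(a^k,z_k)\one)$, and let $\Delta=\prod_{i<j}(z_i-z_j)^N$ with $N$ large. By locality we can put the $i$th field last or first. This shows that $\Delta F$ is a polynomial in $z_i$ of degree at most $d_i=(k-1)N-r_i$. It is translation invariant, so its homogeneous components are lowest weight vectors in a tensor product of finite-dimensional $\mathfrak{sl}_2$-modules with highest weights $d_i$. Their degrees are therefore at most $\frac12\sum d_i$. Hence the components of $F$ have degree at most $-\frac12\sum r_j$, which says that $p$ annihilates $\cG^{1/2}$.

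Finally, $\bigcap_s\cG^s$ is a proper ideal, so it is zero.
\end{proof}

The form $\beta_r(a,b)=p(a^\dagger_{(r-1)}b)$ on $E_r$ is the leading term of the kernel of $p$ at large distance. It is therefore positive semidefinite. If $r$ is odd, then \eqref{eq:skew} gives $\beta_r(a,a)=0$ whenever $a=a^\dagger$, so $\beta_r=0$.

\begin{lem}\label{lem:rank}
The form $\beta_{2s}$ has finite rank.
\end{lem}
\begin{proof}
Let $U\subset E_{2s}\cap V_{\le D}$ be a subspace of dimension $N$ on which the form is definite. Identify it with its image in $A_s$. Consider the map
\[
a_1\otimes\dots\otimes a_m\longmapsto\prod_{i<j}(z_i-z_j)^{2s}\,Y(a_1,z_1)\cdots Y(a_m,z_m)\one
\]
from $U^{\otimes m}$ to $A[[z_1,\dots,z_m]]$. Each weight component is a polynomial, which we evaluate at fixed distinct nonzero points $z_j$.

We claim that the components of weight at most $3sm^2$ determine the tensor. Pair the image with $\vac\circ\,Y(b_1,y_1/u)\cdots Y(b_m,y_m/u)$, where $b_j\in U^\dagger$. The result has the form
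\[
\frac{Q(y/u,z)}{\prod_{i<j}(y_i/u-y_j/u)^{2s}\prod_{i,j}(y_i/u-z_j)^{2s}}
\]
for a polynomial $Q$. Unless it is zero, it vanishes at $u=0$ to order at most $3sm^2$. A component of weight $l$ contributes in order $u^{l+ms}$. So if the components of weight at most $3sm^2$ vanish, the pairing vanishes identically. Its leading singularity as $y_j\to z_j$ is the nondegenerate form $\beta_{2s}^{\otimes m}$, and the claim follows.

A component of weight $l$ is a combination of words in $m$ modes of elements of $U$. The same words, read in $V$, lie in $\cG^l\cap V_{\le l+mD}$. Hence
\[
N^m\le\dim V_{\le3sm^2+mD}.
\]
Letting $m\to\infty$, Proposition~\ref{prop:growth} bounds $N$ in terms of $s$ and $V$.
\end{proof}

Choose a $\dagger$-stable complement $U_n$ to the radical of $\beta_{2n}$ in $E_{2n}$, and let $Q_n\subset A_n$ be its image. If $n\ne n'$, then $\vac(Y(a,z)b)=0$ for $a\in Q_n$ and $b\in Q_{n'}$. This is because a vector in $E_r$ has correlations $O(z^{-r})$ with every field.

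\begin{prop}\label{prop:IR}
We have $A=\C\one\oplus\bigoplus_{n\ge1,\,j\ge0}\partial^jQ_n$. In particular, $A$ is simple and integer graded, with finite-dimensional weight spaces.
\end{prop}
\begin{proof}
We show by induction on $r$ that
\begin{equation}\label{eq:span}
\ker p=E_r+\sum_{2n<r}\C[\partial]U_n .
\end{equation}
This is clear for $r=1$. For $v\in E_r$, consider the functional $b\mapsto p(v_{(r-1)}b)$. It vanishes on $\one$, and by \eqref{eq:skew} it vanishes on $\partial V$. If $r$ is odd, it vanishes on $E_r$. If $r$ is even, we arrange this by subtracting an element of $U_{r/2}$ from $v$.

For $u\in U_n$ with $2n<r$, the vector $\partial^{r-2n}u$ lies in $E_r$. Its functional is a nonzero multiple of $b\mapsto p(u_{(2n-1)}b)$. This vanishes on $E_r$ and on $U_{n'}$ for $n'>n$, and it is nondegenerate on $U_n$. By solving a triangular system, we can therefore subtract such vectors from $v$ until its functional also vanishes on every $U_n$ with $2n<r$. By \eqref{eq:span} the functional is then zero, so the modified $v$ lies in $E_{r+1}$. This completes the induction.

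A nonzero combination of terms $\partial^ju$, with $u\in U_n$ and with $n+j$ fixed, has nonzero image in $A_{n+j}$. Indeed, it has a nonzero two-point function with some $Q_n$. Now expand a vector of $\cG^s$ using \eqref{eq:span} with $r>2s$. No term of degree less than $s$ can occur, so the stated decomposition holds. It shows that the two-point pairing is nondegenerate, and hence that $A$ is simple.
\end{proof}

Thus $(\cG^n)_{n\in\mathbb N}$ is a degeneration in the sense of Definition~\ref{def:deg}.

We will use the following observation twice. Let $A$ be a graded vertex algebra with a stress tensor $e$, such that $\partial$ is injective in positive weights. Then
\begin{equation}\label{eq:deriv}
x\in A_n,\quad n\ge2,\quad x_{(0)}=0\qquad\Longrightarrow\qquad x\in\partial A .
\end{equation}
Indeed, skew-symmetry gives $0=x_{(0)}e\in(n-1)\partial x+\partial^2A$.

\begin{prop}\label{prop:unitary}
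If $p(\omega)\neq0$ and $A$ has a stress tensor, then $A\cong M_1\otimes V'$ for a simple unitary VOA $V'$.
\end{prop}
\begin{proof}
A stress tensor $e$ is a conformal vector, by skew-symmetry and the commutator formula. Put $L_1=e_{(2)}$. Choose $y\in A_1$ such that $y_{(1)}=L_1$ on $A_1$. Then $\vac\circ L_1=\vac\circ\,y_{(1)}$.

Let $a,b\in Q_n$, and recall that these have zero two-point functions with all vectors of lower weight. The commutator formulas give
\[
\vac\big(L_1Y(b,z)a\big)=0,\qquad\vac\big(y_{(1)}Y(b,z)a\big)=z\vac\big(Y(y_{(0)}b,z)a\big).
\]
The derivation $y_{(0)}$ preserves two-point functions, so it preserves $Q_n$. It follows that $y_{(0)}=0$. We may therefore replace $e$ by $e+\frac12\partial y$, after which $L_1A_1=0$.

By \eqref{eq:deriv}, only one stress tensor has this property, so $e^\dagger=e$. Now $A$ is self-dual, its quasi-primary spaces are the $Q_n$, and $\theta=(-1)^{L_0}\dagger$ is an antilinear automorphism. The invariant Hermitian form determined by $\theta$ restricts to $\beta_{2n}$ on $Q_n$. It is therefore positive definite, and $A$ is unitary.

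The vector $\omega-p(\omega)\one$ lies in $E_2$. Let $J\in A_1$ be its image. Then $J^\dagger=J$ and $J_{(1)}J=2p(\omega)\one\ne0$. Moreover $J_{(0)}=0$, because $\omega_{(0)}=\partial$ raises the filtration degree. So $J$ generates a unitary copy of $M_1$, and $A$ is a sum of vacuum modules over it. Hence $A=M_1\otimes V'$, where the commutant $V'$ is a simple unitary VOA.
\end{proof}

\section{Finite generation}

\subsection{Splitting a degeneration}

For a vector space $U$, write $U^\natural=U((t_k))\cdots((t_1))$. Order the monomials lexicographically, giving priority to $t_1$. Call an element \emph{small} if all its monomials have positive order.

Let $F$ be a vertex algebra. The products $a_{(m)}b$ extend bilinearly to $F^\natural$. By a \emph{dense embedding} $\iota:V\to F^\natural$ we mean an injective linear map which preserves $\one$ and all the products, and which has the following property. For each $x\in F$, some element of $V[t_1^{\pm1},\dots,t_k^{\pm1}]$ has image $x+(\text{small})$.

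\begin{prop}\label{prop:split}
If $V$ has a degeneration whose graded algebra $A$ is a self-dual VOA, then there is a dense embedding $V\to A((t))$.
\end{prop}
\begin{proof}
The products extend continuously to the completion $\hat V=\varprojlim V/\cG^n$. We first find a lift $e\in\hat V$ of the conformal vector $e_A$ such that $e_{(0)}=\partial$.

For any lift, the derivation $\partial-e_{(0)}$ raises the filtration degree by some $k\ge2$. Its leading term $\delta$ is a derivation of $A$ of degree $k$. The vector $x=\delta e_A$ satisfies
\[
x_{(0)}=[\delta,\partial]=0,\qquad x_{(1)}=[\delta,L_0]=-k\delta.
\]
By \eqref{eq:deriv}, $x=\partial x'$ for some $x'\in A_{k+1}$, and hence $\delta=x'_{(0)}/k$. Adding a lift of $x'/k$ to $e$ increases $k$. This process converges to the desired lift.

The operator $H=e_{(1)}$ preserves the filtration and acts on $A_n$ by $n$. So $\hat V=\prod_n\ker(H-n)$, and the $n$th factor is identified with $A_n$. The commutator formula and $e_{(0)}=\partial$ give
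\[
H(a_{(m)}b)=(Ha)_{(m)}b+a_{(m)}Hb-(m+1)a_{(m)}b .
\]
The identification therefore respects all the products. For $v\in V_d$ with components $v_n\in A_n$, put
\[
\iota(v)=\sum_nt^{n-d}v_n.
\]
This map is injective and preserves the products.

Given $x\in A_n$, choose $v\in\cG^n$ with image $x$, and write $v=\sum_dv^{(d)}$ with $v^{(d)}\in V_d$. Then $\sum_dt^{d-n}\iota(v^{(d)})=x+O(t)$.
\end{proof}

Dense embeddings can be tensored with $M_r$. They can also be composed, by applying the second to each coefficient of the first. In the setting of Theorem~\ref{thmB}, we obtain a dense embedding
\begin{equation}\label{eq:emb}
\iota:V\longrightarrow(M_r\otimes V^k)^\natural,\qquad r=r_0+\dots+r_{k-1}.
\end{equation}

\subsection{The chain condition}

We need two standard facts about a ring $\mathcal R$. First, an element of $\mathcal R^\natural$ of the form $1+(\text{small})$ is invertible. Second, if $\mathcal R$ is left Noetherian, then so is $\mathcal R^\natural$. Both follow by induction from the corresponding statements for one variable.

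\begin{prop}\label{prop:dcc}
Let $W$ be self-dual and $C_2$-cofinite, and let $F=M_r\otimes W$. If a VOA $V$ of CFT type has a dense embedding $\iota:V\to F^\natural$, then the chain of subspaces $S_D\subset V$ is eventually constant.
\end{prop}
\begin{proof}
Let $B\subset F$ consist of an orthonormal basis $J^1,\dots,J^r$ of currents, together with finitely many quasi-primary strong generators of $W$. For each $b\in B$, choose $\tilde b=b+(\text{small})$ in the image of $V_{\le D_0}[t_1^{\pm1},\dots,t_k^{\pm1}]$, for a suitable $D_0\ge1$. Put $N=2D_0$. Then
\begin{equation}\label{eq:con}
\tilde b_{(j)}\,\iota(w)=0\qquad\text{for }w\in S_{D_0},\ b\in B,\ j\ge N.
\end{equation}

\emph{Step 1: modes as matrices over a Weyl algebra.}
Write $F=P\otimes F'$, where
\[
P=\C[J^i_{(-n)}:1\le n<N],\qquad F'=\C[J^i_{(-n)}:n\ge N]\otimes W .
\]
Let $\cW$ be the Weyl algebra of differential operators on $P$. It is left Noetherian. Fix a basis of $F'$, and let $\cD$ be the ring of column-finite matrices over $\cW$, acting on $F$.

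Let $v\in F$, and let $f$ be a basis vector of $F'$. The field $Y(v,z)$ is a finite sum of normally ordered monomials in the currents, tensored with fields of $W$. Only finitely many annihilation operators $J^i_{(n)}$ act nontrivially on $P\otimes f$. So the restriction of $Y(v,z)$ to $P\otimes f$ is a Laurent series in $z$ with coefficients in $\cW\otimes F'$. In other words, every $v_{(j)}$ lies in $\cD$, and any given column of $v_{(j)}$ vanishes for large $j$.

\emph{Step 2: elimination.}
The operators $b_{(j)}$, for $b\in B$ and $j\ge N$, act only on $F'$. Together they define a linear map $c:F'\to\bigoplus_{b,j}F'$. Its kernel $Z$ lies in $1\otimes W$, and it is finite-dimensional by Lemma~\ref{lem:lisse}. Choose a projection $\pi$ of $F'$ onto $Z$, and a linear map $\sigma$ with $\pi+\sigma c=1$.

Let $\tilde c=(\tilde b_{(j)})_{b,j}$. By Step 1, each coefficient of $\tilde c$ is a column-finite matrix over $\cW$. Hence $u=\pi+\sigma\tilde c$ belongs to $\cD^\natural$. It has the form $1+(\text{small})$, so it is invertible. By \eqref{eq:con}, every $w\in S_{D_0}$ satisfies
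\[
\iota(w)=u^{-1}\hat w,\qquad\text{where }\ \hat w=\pi\iota(w)\in(P\otimes Z)^\natural=(P^\natural)^{\dim Z}.
\]

\emph{Step 3: finitely many equations suffice.}
For $v\in V$, the matrix $\iota(v)_{(j)}u^{-1}\pi$ has $\dim Z$ relevant columns, so its rows lie in $(\cW^\natural)^{\dim Z}$. For $w\in S_{D_0}$, we have $v_{(j)}w=0$ if and only if all these rows annihilate $\hat w$. Here we use the injectivity of $\iota$.

Let $I_D$ be the left submodule of $(\cW^\natural)^{\dim Z}$ generated by these rows, for all $v\in V_d$ with $1\le d\le D$ and all $j\ge2d-1$. For $D\ge D_0$ we have shown that
\[
S_D=\{w\in S_{D_0}:\ I_D\,\hat w=0\}.
\]
The module $(\cW^\natural)^{\dim Z}$ is Noetherian. So the increasing chain $I_D$ is eventually constant, and so is the chain $S_D$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Apply Proposition~\ref{prop:dcc} to the embedding \eqref{eq:emb}, and then apply Lemma~\ref{lem:gen}.
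\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Part (i) follows from Propositions~\ref{prop:ground}, \ref{prop:IR} and~\ref{prop:unitary}. Part (iii) is a case of Theorem~\ref{thmB}.

For (ii), suppose that $k$ steps have been carried out. The construction of \eqref{eq:emb} does not use the $C_2$-cofiniteness of $V^k$, so we have a dense embedding of $V$ into $(M_k\otimes V^k)^\natural$. For some $D$, there are elements $x^1,\dots,x^k\in V_{\le D}[t_1^{\pm1},\dots,t_k^{\pm1}]$ with $\iota(x^i)=J^i+(\text{small})$.

Consider the ordered monomials $x^{i_1}_{(-n_1)}\cdots x^{i_m}_{(-n_m)}\one$. Their images have linearly independent leading terms, so they are linearly independent over the field $\C^\natural$. Such a monomial lies in weights at most $\sum_j(n_j+D-1)$. Therefore
\[
\prod_{n\ge D}(1-e^{-\beta n})^{-k}\le\tr e^{-\beta L_0}.
\]
Letting $\beta\to0$ and using Proposition~\ref{prop:growth}, we obtain $k\pi^2/6\le C$. This proves (ii).

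Finally, by (i) an iteration can be continued until it meets either a $C_2$-cofinite VOA or an infrared limit with no stress tensor. By (ii), one of these must occur. In the first case, $V$ is strongly finitely generated by (iii).
\end{proof}

\end{document}
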